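\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\parskip=\medskipamount
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cL}{{\cal L}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\rL}{{\rm L}}
\newcommand{\rR}{{\rm R}}
\newcommand{\pa}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Up}{\Upsilon}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Superconformal sigma-models with Wess-Zumino terms\\[1mm] in three dimensions}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the most general $\cN\geq3$ supersymmetric and superconformal sigma-models in three dimensions through third order in derivatives. The three-derivative couplings correspond one-to-one to closed four-forms on the target space obeying an algebraic condition, which we solve for every $\cN$. Nontrivial couplings exist precisely for $\cN\leq6$. For $\cN=3,4$ models of polar multiplets, every such coupling is realised locally on the target by an off-shell action that is invariant to all orders. The enhancement of $\cN=3$ to $\cN=4$ supersymmetry fails beyond two derivatives: each hyperk\"ahler cone of dimension at least eight carries a canonical $\cN=3$ superconformal coupling with no fourth supersymmetry.
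\end{abstract}

\tableofcontents

\section{Introduction}

Three-dimensional theories with extended superconformal symmetry reduce on their moduli spaces to nonlinear sigma-models, and it is natural to ask which sigma-models the symmetry allows. For two-derivative actions the answer is known \cite{AGF,dWTN,BCSS}. The target space $\cM$ is hyperk\"ahler for $\cN=3$, a product $\cM_\rL\times\cM_\rR$ of two hyperk\"ahler manifolds for $\cN=4$, and flat for $\cN>4$. Superconformal invariance requires it to be a cone.

Kuzenko, Park, Tartaglino-Mazzucchelli and von Unge \cite{KPTU} constructed off-shell $\cN=3,4$ superconformal sigma-models in projective superspace. They also wrote the most general two-derivative models in terms of $\cN=2$ chiral superfields, and proved for them that $\cN=3$ supersymmetry implies $\cN=4$. Their formalism was later extended to supergravity \cite{KLT} and to anti-de Sitter space \cite{BKT}. The geometry of general polar multiplet Lagrangians is developed in \cite{LR,Butter}.

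In three dimensions the next term of the derivative expansion has three derivatives. Its bosonic part is a Wess-Zumino term,
\be
\int\vf^*C~,\qquad G=\rd C\in\Omega^4(\cM)~.
\label{WZ}
\ee
Such a term can be conformally invariant, and therefore belongs in a classification of superconformal sigma-models. In this paper we extend the results of \cite{KPTU} to include it. We establish three statements.

\noindent
{\bf (A)} For every $\cN\geq3$ and every target space, a supersymmetric three-derivative coupling is uniquely determined by its four-form $G$. A closed four-form occurs if and only if it satisfies the condition in the table. Here a form is called \emph{invariant} if it is of type $(p,p)$ for the whole two-sphere of complex structures.
\begin{center}
\begin{tabular}{c|l|l}
$\cN$ & target space & condition on $G$\\ \hline
3 & hyperk\"ahler & $G\in\Lambda^4_{\rm inv}(\cM)$\\
4 & $\cM_\rL\times\cM_\rR$ & $G\in\Lambda^2_{\rm inv}(\cM_\rL)\otimes\Lambda^2_{\rm inv}(\cM_\rR)$\\
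5 & real form of $\bC^4\otimes\bC^{2n}$ & $G=\ve_{ijkl}\,g_{abcd}\,\rd q^{ia}\rd q^{jb}\rd q^{kc}\rd q^{ld}$\\
6 & $\bC^4\otimes\bC^{n}$ & $G=\ve_{ijkl}\,g_{abcd}\,\rd q^{ia}\rd q^{jb}\rd q^{kc}\rd q^{ld}+{\rm c.c.}$\\
$\geq7$ & flat & $G=0$
\end{tabular}
\end{center}

\noindent
{\bf (B)} If $\cM$ is a cone with homothetic vector field $\chi$, the coupling is superconformal if and only if $\iota_\chi G=0$. There are superconformal couplings with exactly $\cN$ supersymmetries for each of $\cN=3,4,5,6$.

\noindent
{\bf (C)} Let $\cN=3$ or $4$, and let the two-derivative model be given by a polar multiplet action. Locally on $\cM$, every coupling in (A) and (B) arises from an off-shell action that is exactly supersymmetric or superconformal, respectively.

The closest earlier classification is due to C\'ordova, Dumitrescu and Intriligator \cite{CDI}, who list the supersymmetric deformations of a superconformal theory by local operators. Applied to free fields, their results constrain the leading term in the expansion of a coupling about a vacuum. Statement (A) concerns the complete nonlinear coupling on a curved target, while (B) concerns a superconformal symmetry which that vacuum breaks. Families of higher-derivative invariants have been generated from composite multiplets \cite{composite}. Our conditions for $\cN=3$ and $\cN=4$ have gauge theory counterparts in the $\cN=3$ Chern-Simons action \cite{Zupnik}, which also lacks a fourth supersymmetry, and the $\cN=4$ $BF$ action \cite{BG}. Four-dimensional supersymmetric Wess-Zumino terms are studied in \cite{4D}.

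Section 2 sets up the problem, and sections 3 and 4 derive the criteria in (A) and (B). In section 5 we construct the canonical $\cN=3$ coupling of a hyperk\"ahler cone. Section 6 contains the off-shell actions, and section 7 lists what remains open. Two appendices supply the algebraic and analytic results used in the text.

\section{Sigma-models and their deformations}

We use the conventions of \cite{KPTU}, in which $\{D^I_\alpha,D^J_\beta\}=2\ri\,\delta^{IJ}\pa_{\alpha\beta}$ and $\gamma_m\gamma_n=\eta_{mn}+\ve_{mnp}\gamma^p$. The target metric is positive definite.

\subsection{On-shell superfields}

The target of an $\cN$-extended two-derivative action $S_0$ carries $\cN-1$ parallel, orthogonal, anticommuting complex structures $f^2,\dots,f^\cN$ \cite{AGF,dWTN}. Set $f^1=1$ and denote the transpose by a tilde. Then
\be
f^I\tilde f^J+f^J\tilde f^I=\tilde f^If^J+\tilde f^Jf^I=2\delta^{IJ}~.
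\label{Cliff}
\ee
The on-shell multiplet is a superfield $\vf^\mu$ obeying
\be
D^I_\alpha\vf=f^I\psi_\alpha~,\qquad \nabla^I_\alpha\psi_\beta=\ri\,\tilde f^I\pa_{\alpha\beta}\vf~.
\label{onshell}
\ee
We write $J_1=f^2$, $J_2=f^3$ and $J_3=J_1J_2$. For $\cN=4$, the operator $f^4$ equals $J_3$ on one factor of $\cM$ and $-J_3$ on the other.

For $Z\in\bC^\cN$ put $f(Z)=Z_If^I$ and $\tilde f(Z)=Z_I\tilde f^I$. These act on the complexified tangent space $T$. If $Z\neq0$ is null, eq.~(\ref{Cliff}) gives
\be
T_Z:={\rm im}\,f(Z)=\ker\tilde f(Z)~,\qquad \tilde T_Z:={\rm im}\,\tilde f(Z)=\ker f(Z)~.
\ee
When $Z=a+\ri b$, with $a,b$ real and orthonormal, $T_Z$ and $T_{\bar Z}$ are the two eigenspaces of the complex structure $f(a)\tilde f(b)$. Similarly $T=\tilde T_Z\oplus\tilde T_{\bar Z}$. For $\cN\geq4$ there are null two-planes $\Pi\subset\bC^\cN$, and we define $T_\Pi=\sum_{Z\in\Pi}T_Z$.

\subsection{Three-derivative Lagrangians}

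On shell, a local function is a polynomial in the totally symmetric spinors
\be
\psi_\alpha~,\quad \pa_{\alpha\beta}\vf~,\quad\nabla_{(\alpha\beta}\psi_{\gamma)}~,\quad\dots
\label{jets}
\ee
whose coefficients are tensor fields on $\cM$. A spinor of rank $k$ counts as $k/2$ derivatives. Let $\fm^r$ be the span of the monomials with at least $r$ factors (\ref{jets}). It is preserved by $D^I_\alpha$ and $\pa_m$.

Consider the action
\be
S=S_0+\ell\int\rd^3x\,L+O(\ell^2)~,
\label{S}
\ee
where $L$ is a Lorentz scalar with three derivatives, defined on patches of $\cM$ up to total derivatives. The coupling $L$ is \emph{supersymmetric} if $D^I_\alpha L$ is a total derivative on shell. Equivalently, the transformation laws can be corrected to leave $S$ invariant at order $\ell$. We identify two couplings if their difference is locally an on-shell total derivative. This removes field redefinitions and theta terms.

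In a singlet the ranks of the factors add up to six, and none exceeds three. The possible types are
\be
(3,3),\ (3,2,1),\ (2,2,2),\ (3,1,1,1),\ (2,2,1,1),\ (2,1^4),\ (1^6)~.
\ee
Integration by parts takes the first type into $\fm^3$. For free fields one has
\begin{align}
\pa_m\big(\pa^m\vf\;\psi\psi'\big)&=\pa^m\vf\,(\psi\,\pa_m\psi'+\pa_m\psi\,\psi')~,\nonumber\\
\pa_m\big(\ve^{mnp}\pa_n\vf\;\psi\gamma_p\psi'\big)&=\pa^m\vf\,(\psi\,\pa_m\psi'-\pa_m\psi\,\psi')~.
\end{align}
With tensor coefficients and the full field equations, these identities hold modulo $\fm^4$. They remove the second type. The third type is the pull-back of a three-form. Thus we may assume
\be
L=\vf^*C+L'~,\qquad L'\in\fm^4~.
\label{normal}
\ee
Every term of $L'$ contains fermions.

\section{General N $\geq$ 3 supersymmetric couplings}

We are going to show that \emph{the map $L\mapsto G=\rd C$ is a bijection from supersymmetric couplings to the closed four-forms satisfying}
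\begin{subequations}\label{cond}
\begin{align}
\cN=3:&\qquad G\ \text{is invariant}~;\label{cond3}\\
\cN\geq4:&\qquad G|_{T_\Pi}=0\ \text{ for every null two-plane }\Pi~.\label{cond4}
\end{align}
\end{subequations}

\subsection{Ward identities}

Expand (\ref{S}) in normal coordinates about any point of $\cM$. There are no cubic vertices, since the cubic part of $\vf^*C$ is a total derivative. An external particle is a boson $w\in T$ or a fermion $s\in T$, with complex momentum $p_{\alpha\beta}=\pi_\alpha\pi_\beta$. By (\ref{onshell}), the supercharge with commuting parameter $\lambda^\alpha_I$ acts on the $r$-th particle as
\be
s\mapsto f(Z_r)s~,\qquad w\mapsto\tilde f(Z_r)w~,\qquad (Z_r)_I=\lambda^\alpha_I\pi_{r\alpha}~.
\ee
This action has no correction of order $\ell$, because the possible linear terms $\pa_{\alpha\beta}\psi^\beta$ and $\Box\vf$ vanish for free fields. Let $\cA$ be the $O(\ell)$ part of a tree amplitude. The Ward identities \cite{GP} state that $\cA$ vanishes on the image of each supercharge.

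We take all brackets $\langle rs\rangle=\pi_r^\alpha\pi_{s\alpha}$ with $r\neq s$ to be nonzero. Any three momenta are then linearly independent. Hence four or more such spinors can always be rescaled, by nonzero factors, so that momentum is conserved. The four-boson amplitude is a nonzero numerical multiple of
\be
G(w_1,w_2,w_3,w_4)\,\ve_{mnp}\,p_1^mp_2^np_3^p~.
\label{amp}
\ee
In particular, $G$ depends only on the equivalence class of $L$.

First choose $\lambda^\alpha_I=Z_I\pi_4^\alpha$ with $Z$ null. This supercharge does not act on the fourth particle. Applying it to the state $(s_1,w_2,w_3,w_4)$ with $w_2,w_3\in T_Z$, we find
\be
G(T_Z,T_Z,T_Z,T)=0~.
\ee
Thus $G$ has type $(2,2)$ for every complex structure $f(a)\tilde f(b)$. These generate an action of ${\sf Spin}(\cN)$ on $T$, and so
\be
G\ \text{ is pointwise }{\sf Spin}(\cN)\text{-invariant}~.
\label{spin}
\ee
For $\cN=3$ this is (\ref{cond3}).

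Next let $\lambda^1,\lambda^2$ span a null plane $\Pi$, and put $w_r=f(Z_r)s_r$. The supercharge maps $(s_1,w_2,w_3,w_4)$ to $(w_1,w_2,w_3,w_4)$. Therefore
\be
G\big(f(Z_1)s_1,\dots,f(Z_4)s_4\big)=0~.
\ee
The left-hand side is linear in each $\pi_r$, so it vanishes for all $Z_r\in\Pi$. This is (\ref{cond4}).

\subsection{Uniqueness}

Only three supersymmetries are used in this subsection. We begin by showing that \emph{an amplitude with four, five or six legs vanishes if all its nonzero components have the same number of fermions.}

Split each supercharge into parts $Q_\pm$ which raise and lower that number. Each part annihilates $\cA$ separately. So do the anticommutators
\be
\{Q^1_{+\alpha},Q^{A+1}_{-\beta}\}=\sum_r(p_r)_{\alpha\beta}\,J_A^{(r)}~,\qquad A=1,2~,
\ee
where $J_A^{(r)}$ is $J_A$ acting on the $r$-th particle. On a joint eigenvector of the $J_A^{(r)}$, with $A$ fixed, this operator equals $\ri\sum\pm p_r$. No nonempty proper subset of the momenta adds up to zero. Hence $\cA$ vanishes unless all signs agree, which means that $\cA J_A^{(r)}$ is independent of $r$. It follows that
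\be
\cA J_1^{(1)}J_2^{(1)}=\cA J_1^{(2)}J_2^{(3)}=\cA J_2^{(1)}J_1^{(1)}~.
\ee
Since $J_1$ and $J_2$ anticommute, $\cA=0$.

Now suppose that $G=0$, so that locally $L\in\fm^4$. Consider the four-fermion amplitude. By linearity we may take each $s_r$ in $\tilde T_Z$ or $\tilde T_{\bar Z}$. After relabelling, and exchanging $Z$ with $\bar Z$ if necessary, we have $s_r=\tilde f(Z)w_r$ for $r=1,2$. Define $w_r=f(Z)s_r$ for $r=3,4$. Apply the supercharge with $\lambda=Z\pi_4$ to $(w_1,s_2,s_3,s_4)$, and the one with $\lambda=Z\pi_1$ to $(w_1,w_2,w_3,s_4)$. This gives
\begin{align}
\langle41\rangle\,\cA(s_1,s_2,s_3,s_4)&=\pm\langle43\rangle\,\cA(w_1,s_2,w_3,s_4)~,\nonumber\\
\langle12\rangle\,\cA(w_1,s_2,w_3,s_4)&=\pm\langle14\rangle\,\cA(w_1,w_2,w_3,w_4)=0~.
\end{align}
Only components with two fermions remain, and they vanish by the previous paragraph. The entire four-point amplitude is thus zero at every point of $\cM$.

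A vertex of type $(2,2,1,1)$ is homogeneous in each $\pi_r$. If it vanishes when momentum is conserved, it vanishes identically, and so this type is absent. By appendix A, the vertex of type $(3,1,1,1)$ has the form $\sum_rp_r^mV_m(\pi)$, with $V_m$ quartic. We may project $V_m$ onto its part that is odd, hence linear, in each $\pi_r$. We may also project onto its Lorentz and permutation covariant part. The vertex is then the free divergence of a vector of the form $\psi^4$. The coefficient of this vector can be chosen by a fixed linear rule, so it is smooth on $\cM$. Subtracting its divergence leaves $L\in\fm^5$.

The five-point amplitude is now the vertex of type $(2,1^4)$. It has a definite number of fermions and is homogeneous in each spinor, so its coefficient vanishes. The same reasoning then removes the type $(1^6)$. We conclude that $G=0$ implies that $L$ is trivial.

\subsection{Superform construction}

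To prove existence we use the method of Weil triviality \cite{BPT,BH}, which was applied to three-dimensional Chern-Simons actions in \cite{KN}. A superform of type $(p,q)$ has degree $p$ in the supersymmetric one-forms $e^m$ and degree $q$ in the commuting variables $\lambda^\alpha_I=\rd\theta^\alpha_I$. The differential is $\rd=t_0+t_1+t_2$, where
\be
t_0\propto(\lambda_I\gamma^m\lambda_I)\frac{\pa}{\pa e^m}~,\qquad t_1=\lambda^\alpha_ID^I_\alpha~,\qquad t_2=e^m\pa_m~.
\ee
By appendix A, $t_0$ has no cohomology for $p>0$. For $p=0$ its image is the ideal $\cal I$ generated by the three quadrics $\lambda^\alpha\cdot\lambda^\beta$. Fix a Lorentz-covariant right inverse $h$ of $t_0$ on its image, acting only on $e$ and $\lambda$.

Let $G$ be closed and obey (\ref{cond}). The superform $W=\vf^*G$ is closed, and
\be
W_{0,4}=\tfrac1{4!}\,G(X,X,X,X)~,\qquad X=f(\lambda^\alpha)\psi_\alpha~.
\ee
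We claim that $W_{0,4}\in\cal I$. For $\cN\geq4$, eq.~(\ref{cond4}) says that $W_{0,4}$ vanishes whenever $\lambda^1,\lambda^2$ span a null plane. The claim then follows from appendix A.

For $\cN=3$ the ideal is not radical, and a different argument is needed. By the first fundamental theorem for ${\sf SL}(2)$, an invariant four-form at a point is a sum of products of invariant two-forms $\beta$. For these,
\be
\beta(X,X)=\lambda^\alpha_I\lambda^\gamma_J\,\beta(\psi_\alpha,\tilde f^If^J\psi_\gamma)~.
\ee
By (\ref{Cliff}), this is linear in the vector $n=a\times b$ modulo $\cal I$, where $a=\lambda^1$ and $b=\lambda^2$. The claim follows from the identity
\be
n_In_J=\delta_{IJ}\big(a^2b^2-(a\cdot b)^2\big)-a^2b_Ib_J-b^2a_Ia_J+(a\cdot b)(a_Ib_J+b_Ia_J)\in{\cal I}~.
\ee

We now define a three-form $Y$ by
\be
Y_{1,2}=hW_{0,4}~,\quad Y_{2,1}=h(W_{1,3}-t_1Y_{1,2})~,\quad Y_{3,0}=h(W_{2,2}-t_1Y_{2,1}-t_2Y_{1,2})~.
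\ee
In the second and third steps, the argument of $h$ is the component with least $p$ of the closed form $W-\rd Y_{1,2}$ or $W-\rd(Y_{1,2}+Y_{2,1})$. It is therefore $t_0$-closed, and hence $t_0$-exact. Finally $W-\rd Y$ has type $(3,1)$ and is $t_0$-closed, so it vanishes. Thus
\be
{\cal J}=\vf^*C-Y
\label{J}
\ee
is closed. Put $L_G={\cal J}_{3,0}$. The $(3,1)$ component of $\rd{\cal J}=0$ states that $D^I_\alpha L_G$ is a total derivative. All components of $W$, and hence of $Y$, lie in $\fm^4$. Therefore $L_G$ has the form (\ref{normal}) with the prescribed $G$. This completes the proof of the bijection.

\subsection{Solution of the constraint for N $\geq$ 4}

For $\cN=4$ write $T=(\bC^2\otimes E_\rL)\oplus(\bC^2\otimes E_\rR)$. A null vector is a product $Z=v_\rL\otimes v_\rR$, and $T_Z=(v_\rL\otimes E_\rL)\oplus(v_\rR\otimes E_\rR)$. A null plane is obtained by fixing one of the two isospinors, so
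\be
T_\Pi=(v_\rL\otimes E_\rL)\oplus T\cM_\rR\qquad\text{or}\qquad T_\Pi=T\cM_\rL\oplus(v_\rR\otimes E_\rR)~.
\ee
Eq.~(\ref{cond4}) removes all components of $G$ except that with two indices along each factor. It requires the latter to have no $(2,0)$ part on either factor, for any complex structure. That is,
\be
G\in\Lambda^2_{\rm inv}(\cM_\rL)\otimes\Lambda^2_{\rm inv}(\cM_\rR)~.
\label{N4}
\ee

For $\cN=5$ we have $T=U\otimes E$, where $U=\bC^4$ is the spinor representation. A null vector is a decomposable element of $\Lambda^2U$, and $T_Z$ is the corresponding Lagrangian plane tensored with $E$. As $Z$ runs over a null plane, these planes sweep out a hyperplane of $U$, and every hyperplane occurs. In the Cauchy decomposition $\Lambda^4T^*=\bigoplus_\nu{\mathbb S}_\nu U^*\otimes{\mathbb S}_{\nu'}E^*$, the only summand that vanishes on all these subspaces is the one in which $\nu$ has four rows. Hence
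\be
G=\ve_{ijkl}\,g_{abcd}(q)\,\rd q^{ia}\rd q^{jb}\rd q^{kc}\rd q^{ld}~,\qquad g_{abcd}=g_{(abcd)}~.
\label{N5}
\ee

For $\cN=6$ we have $T=(U\otimes E)\oplus(U^*\otimes\bar E)$. By (\ref{N5}), the part of $G$ with $k$ indices along the second summand contains $\ve_{ijkl}$ with $k$ indices raised by the ${\sf Spin}(5)$-invariant symplectic form. This tensor must be ${\sf SU}(4)$-invariant by (\ref{spin}). The centre of ${\sf SU}(4)$ excludes $k=1,3$. For $k=2$ the tensor has opposite eigenvalues on the two summands of $\Lambda^2U={\bf 5}\oplus{\bf 1}$, which Schur's lemma excludes. The cases $k=0,4$ obey (\ref{cond4}), since $T_\Pi$ again involves only a hyperplane of $U$ and a hyperplane of $U^*$.

For $\cN=7$ the target is locally ${\mathbb R}^8\otimes{\mathbb R}^n$. By the $\cN=6$ result, $G$ lies in ${\rm span}(\Omega,\bar\Omega)\otimes S^4\bC^n$, where $\Omega$ is the holomorphic volume form of ${\mathbb R}^8=\bC^4$. The only ${\sf Spin}(7)$-invariant four-form on ${\mathbb R}^8$ is the Cayley form $\frac12\omega^2+{\rm Re}\,\Omega$, which is not in this span. Hence $G=0$ for all $\cN\geq7$. This proves (A).

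As a check, a constant $G$ gives an operator of dimension five in the free theory. The least dimension of an irrelevant deformation found in \cite{CDI} is indeed five for $\cN=5,6$, whereas it is six for $\cN=8$.

\section{Superconformal invariance}

Let $\cM$ be a cone, $\nabla_\mu\chi^\nu=\delta^\nu_\mu$, with the apex removed. A superconformal Killing vector $\xi$ acts on the on-shell superfield by
\be
\delta\vf=-\xi\vf-\kappa~,\qquad \kappa=\tfrac12\sigma\chi+\Lambda_{IJ}k^{IJ}~,\qquad k^{IJ}\propto f^{[I}\tilde f^{J]}\chi~,
\label{sc}
\ee
where $\sigma$ and $\Lambda_{IJ}$ are its local scale and $R$-symmetry parameters \cite{BCSS,KPTU}. We call a coupling \emph{superconformal} if its variation under (\ref{sc}) is an on-shell total derivative and its bosonic part is invariant under the usual conformal transformations of the scalars.

Under the latter, (\ref{WZ}) changes by $-\frac12\int\sigma\,\vf^*H$. Here $H=\iota_\chi G$, and $\sigma$ is any affine function of $x$. Constant $\sigma$ requires $\rd H=0$. The Euler-Lagrange derivative of the variation is then proportional to $\rd\sigma\wedge\vf^*(\iota_{\pa_\mu}H)$, which vanishes for all $\sigma$ only if
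\be
\iota_\chi G=0~.
\label{basic}
\ee

Conversely, assume (\ref{basic}). By (\ref{spin}) we also have $\iota_\kappa G=0$. Cartan's formula gives
\be
\delta(\vf^*C)=-\cL_\xi(\vf^*C)-\rd\,\vf^*(\iota_\kappa C)~,\qquad\delta W=-\cL_\xi W~.
\ee
Thus $Y'=\delta Y+\cL_\xi Y$ is closed. It has no $(0,3)$ component, because $Y$ has none and $\cL_\xi e^m$ is a combination of the $e^n$. Consequently $Y'_{1,2}=t_0B$ for some $(2,0)$-form $B$. The closed form $Y'-\rd B$ has only $(2,1)$ and $(3,0)$ components. On both types $t_0$ is injective, so $Y'=\rd B$. Altogether,
\be
\delta{\cal J}=-\rd\big(\iota_\xi{\cal J}+\vf^*(\iota_\kappa C)+B\big)~.
\ee
Restriction to $\theta=0$ shows that $\delta L_G$ is a total derivative. Hence (\ref{basic}) is necessary and sufficient. For $\cN=3$ it says that $G$ is pulled back from the quaternion K\"ahler base of the cone \cite{Swann}.

Here are examples with $\cN>3$. For $\cN=4$ take $G=\beta_\rL\wedge\beta_\rR$, with closed invariant two-forms pulled back from the two bases. If a factor of $\cM$ is curved, there is no fifth supersymmetry.

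For $\cN=5,6$, let $A$ consist of four columns of the matrix $q^{ia}$, let $b$ be a fifth column, and put $y=A^{-1}b$. Then $A\,\rd y=\rd q\,u$, with $u=(-y,1)$. Therefore
\be
\rd y^1\wedge\rd y^2\wedge\rd y^3\wedge\rd y^4
\label{example}
\ee
has the form (\ref{N5}), with $g_{abcd}\propto u_au_bu_cu_d/\det A$. It is closed and obeys (\ref{basic}). Its real and imaginary parts give superconformal couplings on the cone $\det A\neq0$, with $\cN=6$ for $\dim\cM=40$ and with $\cN=5$ for $\dim\cM=24$. The latter has no sixth supersymmetry. Indeed, on $\bC^4\otimes\bC^3$ eq.~(\ref{basic}) would read $g_{abcd}\,q^{ia}=0$, and a generic $q$ has rank three.

\section{N = 3 SUSY does not imply N = 4 SUSY}

\subsection{Full superspace integrals}

Let $J_A$ act multiplicatively on forms and define $\rd_A=J_A\,\rd\,J_A^{-1}$. The operators $\rd,\rd_1,\rd_2,\rd_3$ anticommute and square to zero \cite{GK}. For any function $F$ on $\cM$, the integral $\int\rd^3x\,\rd^6\theta\,F(\vf)$ is an $\cN=3$ coupling. We show that, with a suitable normalisation of the measure, its four-form is
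\be
G=PF~,\qquad P:=\rd\,\rd_1\rd_2\rd_3~.
\label{PF}
\ee

By (\ref{onshell}), integration over $\theta_3$ leaves the $\cN=2$ Lagrangian $\nabla_\mu\nabla_\nu F\,(J_2\psi^\alpha)^\mu(J_2\psi_\alpha)^\nu$, where $\psi\propto(\bD-\bar\bD)\vf$. The $J_1$-holomorphic coordinates $\phi^a$ are chiral superfields. Without fermions, we have $\phi=\phi(x+\vartheta)$ and $\bar\phi=\bar\phi(x-\vartheta)$, with $\vartheta^m=\ri\,\theta\gamma^m\bar\theta$. The terms $\bD\phi\,\bD\phi$ and their conjugates then have no $\theta^2\bar\theta^2$ component. The mixed term is $b_{a\bar b}\,\bD^\alpha\phi^a\bar\bD_\alpha\bar\phi^{\bar b}$, where
\be
b:=b_{a\bar b}\,\rd\phi^a\wedge\rd\bar\phi^{\bar b}\ \propto\ J_2\,\rd\rd_1F\ \propto\ \rd_2\rd_3F~.
\ee
Furthermore,
\be
\bD^\alpha\phi^a\,\bar\bD_\alpha\bar\phi^{\bar b}=\big(c_1\,\theta\bar\theta\,\eta^{mn}+c_2\,\ve^{mnp}\vartheta_p\big)\,\pa_m\phi^a(x+\vartheta)\,\pa_n\bar\phi^{\bar b}(x-\vartheta)~,
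\ee
with $c_2\neq0$. Since $\theta\bar\theta\,\vartheta^m=0$ and $\vartheta^m\vartheta^n\propto\eta^{mn}\theta^2\bar\theta^2$, the top component is a nonzero multiple of $\vf^*\big((\pa-\bar\pa)b\big)$. This is proportional to $\vf^*(\rd_1\rd_2\rd_3F)$, which proves (\ref{PF}).

On a cone the following property holds:
\be
\chi F={\rm const}~,\quad (J_A\chi)F=0\qquad\Longrightarrow\qquad\iota_\chi PF=0~.
\label{Pbasic}
\ee
To see this, use $\{\iota_\chi,\rd\}=\cL_\chi$ and $\{\iota_\chi,\rd_A\}=\pm\cL_{J_A\chi}$. They express $\iota_\chi PF$ through the four terms
\be
\cL_\chi\rd_1\rd_2\rd_3F~,\quad\rd\,\cL_{J_1\chi}\rd_2\rd_3F~,\quad\rd\rd_1\cL_{J_2\chi}\rd_3F~,\quad\rd\rd_1\rd_2\cL_{J_3\chi}F~.
\ee
Each vanishes, because $\cL_\chi$ commutes with all $\rd_A$, while $\cL_{J_A\chi}$ commutes with $\rd_A$ and rotates the other two differentials into each other.

\subsection{The canonical coupling of a hyperk\"ahler cone}

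Let $K\propto g(\chi,\chi)$ be the hyperk\"ahler potential. By (\ref{Pbasic}), the globally defined coupling
\be
\int\rd^3x\,\rd^6\theta\,\ln K
\label{lnK}
\ee
is $\cN=3$ superconformal. Both $\rd\rd_1K$ and $\rd_2\rd_3K$ are nonzero constant multiples of the K\"ahler form $\omega_1$, and cyclically. Hence three differentials annihilate $K$. A single differential of $K$ vanishes on the orthogonal complement of $\bH\chi$. On that complement we therefore obtain
\be
G=P\ln K\ \propto\ \frac1{K^2}\sum_A\omega_A\wedge\omega_A~.
\ee
Thus $G$ is a nonzero multiple of the fundamental four-form \cite{Kraines} of the quaternion K\"ahler base. It is nonzero on every quaternionic line other than $\bH\chi$.

A fourth supersymmetry would split the tangent space into two quaternionic subspaces, one of which may be zero. By (\ref{N4}), $G$ would vanish on each. If $\dim\cM\geq8$, one of them contains a quaternionic line other than $\bH\chi$. Therefore \emph{the coupling (\ref{lnK}) admits no $\cN=4$ extension}, whatever terms of higher order are added.

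In general, eq.~(\ref{N4}) is the exact criterion for enhancement at this order. For a locally irreducible target space, it holds only if $G=0$.

\section{Off-shell N = 3 and N = 4 sigma-models}

We now assume that $S_0$, or each of its two sectors for $\cN=4$, is given as
\be
S_0=\oint\frac{\rd\zeta}{2\pi\ri\,\zeta}\int\rd^3x\,\rd^2\theta\,\rd^2\bar\theta\;{\cal K}(\Up,\breve\Up,\zeta)~,\qquad\Up(\zeta)=\sum_{k\geq0}\Up_k\zeta^k~.
\label{polar}
\ee
As usual, this means that the auxiliary field equations have a family of solutions $\Up_m(\zeta)$, holomorphic near $|\zeta|\leq1$ and labelled by the point $m\in\cM$ with coordinates $(\Up_0,\Up_1)$. For $\zeta$ near the contour, $\Up_m(\zeta)$ and $\breve\Up_m(\zeta)$ are holomorphic coordinates for the complex structure labelled by $\zeta$ \cite{LR,Butter}. We take $\zeta=0$ to correspond to $J_1$.

In the superconformal case, $\Up$ has weight one as a function of the isotwistor $v^i\propto(1,\zeta)$. The transformation law of \cite{KPTU} is then $-\xi\Up$ plus an infinitesimal rescaling and ${\sf SU}(2)$ rotation of $v$, with parameters $\sigma$ and $\Lambda^{ij}$. This local action of $\bH^*$ preserves the family $\Up_m$, and on $\cM$ it is generated by $\chi$ and $J_A\chi$.

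Our deformed actions have the form
\be
S=S_0+\ell\int\rd^3x\,\rd^6\theta\;\widehat F[\Up]~,
\label{off}
\ee
with \emph{undeformed} transformation laws. To first order in $\ell$ the auxiliary fields may be replaced by their undeformed values. By (\ref{PF}), the four-form of the resulting coupling is $PF$, where $F(m)=\widehat F[\Up_m]$.

\subsection{N = 3 actions}

Let $G$ be closed and invariant. By appendix B, locally $G=PF$. For an arbitrary $\Up$, denote by $p(\Up)\in\cM$ the point with coordinates $(\Up_0,\Up_1)$. The choice $\widehat F=F\circ p$ makes (\ref{off}) supersymmetric and reproduces $G$.

If (\ref{basic}) holds, appendix B provides an $\bH^*$-invariant $F$. The map $p$ is not equivariant off shell, and we correct it by the method of moving frames \cite{FO}. The group $\bH^*$ acts locally freely on $\cM$. Choose a slice transverse to its orbits through the point $m_0$ under consideration. For $\Up$ near $\Up_{m_0}$, the implicit function theorem gives a unique $g(\Up)\in\bH^*$ near the identity such that $p(g(\Up)\Up)$ lies in the slice. Define
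\be
\widehat F[\Up]=F\big(p(g(\Up)\Up)\big)~.
\ee
Uniqueness gives $g(g'\Up)=g(\Up)g'^{-1}$ for $g'$ near the identity, so $\widehat F$ is $\bH^*$-invariant. Invariance of $F$ gives $\widehat F[\Up_m]=F(m)$.

It follows that $\delta\widehat F=-\xi\widehat F$ off shell. As observed in \cite{KPTU}, $\cN=3$ superconformal Killing vectors preserve the measure $\rd^3x\,\rd^6\theta$. Hence (\ref{off}) is superconformal for every $\ell$.

\subsection{N = 4 actions}

Let $\cV$ be a holomorphic function of $(\Up_\rL,\breve\Up_\rL,\zeta_\rL)$ and $(\Up_\rR,\breve\Up_\rR,\zeta_\rR)$. It lives on the bi-projective superspace mentioned in \cite{KPTU}. In (\ref{off}) we take
\be
\widehat F={\rm Re}\oint\!\oint\frac{\rd\zeta_\rL\,\rd\zeta_\rR}{(\zeta_\rL-\zeta_\rR)^2}\;\cV\,\Big|_{\theta_4=0}~,
\label{bi}
\ee
where the contours are circles of slightly different radii.

The analyticity constraints give $Z_ID^I_\alpha\cV=0$, with $Z=v_\rL\otimes v_\rR$ and $Z_4\propto\zeta_\rL-\zeta_\rR\neq0$. Thus $D^4_\alpha\cV$ is a combination of $D^{1,2,3}_\alpha\cV$, and the action has a fourth supersymmetry.

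In the superconformal case we require $\cV$ to depend only on the weight-one multiplets, and to be homogeneous of degree zero in each sector. The measure in (\ref{bi}) is invariant under simultaneous M\"obius transformations, so the action is $\cN=3$ superconformal as above. Modulo total derivatives the $D^I_\alpha$ anticommute, and therefore
\be
\frac{(a\cdot D)^2(b\cdot D)^2(c\cdot D)^2\,\cV}{\det(a,b,c,Z)^2}
\ee
is independent of $a,b,c\in\bC^4$. Our action is the integral of this expression with the measure $(v_\rL,\rd v_\rL)(v_\rR,\rd v_\rR)$, so it is ${\sf SO}(4)$-invariant. These two symmetries generate the $\cN=4$ superconformal algebra.

We next compute $G$. The span of $\rd,\rd_A$ has a basis $\pa,\bar\pa,\pa',\bar\pa'$ in which functions holomorphic for the complex structure $\zeta$ obey $\pa'u=\zeta\,\pa u$ and $\bar\pa'u=\zeta^{-1}\bar\pa u$. Here $\pa'\propto J_2\bar\pa J_2^{-1}$ and $\bar\pa'\propto J_2\pa J_2^{-1}$. In $P\cV\propto\pa\pa'\bar\pa\bar\pa'\cV$ we may therefore substitute
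\be
\pa\pa'\to(\zeta_\rR-\zeta_\rL)\,\pa_\rL\pa_\rR~,\qquad\bar\pa\bar\pa'\to(\zeta_\rR^{-1}-\zeta_\rL^{-1})\,\bar\pa_\rL\bar\pa_\rR~.
\ee
The double pole in (\ref{bi}) cancels. After a constant rescaling of $\cV$,
\be
G={\rm Re}\;\pa_\rL\bar\pa_\rL\pa_\rR\bar\pa_\rR\oint\frac{\rd\zeta_\rL}{2\pi\ri\,\zeta_\rL}\oint\frac{\rd\zeta_\rR}{2\pi\ri\,\zeta_\rR}\;\cV~.
\label{Gbi}
\ee

It remains to show that (\ref{Gbi}) gives every closed form (\ref{N4}). We use the Ward construction \cite{Ward}, first for a single factor. Let $\cal Z$ be the twistor space of that factor or, in the superconformal case, of its quaternion K\"ahler base. A closed invariant two-form $\beta=\rd A$ on a ball pulls back to a $(1,1)$-form on $\cal Z$, so $A^{0,1}$ is $\bar\pa$-closed there. The discs $|\zeta|\leq1$ and $|\zeta|\geq1$ of a twistor line have Stein neighbourhoods \cite{Siu}, on which we solve $\bar\pa u_\pm=A^{0,1}$. The difference $V=u_+-u_-$ is holomorphic near the contour. Since $u_\pm$ are holomorphic along twistor lines, on the factor of $\cM$ we have
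\be
\oint\frac{\rd\zeta}{2\pi\ri\,\zeta}V=u_+(0)-u_-(\infty)~,\qquad A=\bar\pa u_+(0)+\pa u_-(\infty)~.
\ee
Applying $\pa\bar\pa$ to the first expression gives $\beta$.

With fixed solution operators for $\rd$ and $\bar\pa$, the map $\beta\mapsto V$ is linear and continuous. A closed form (\ref{N4}) is closed along each factor separately. We may thus apply this map in the two factors in turn, and obtain a holomorphic function $\cV$ near the product of the contours which satisfies (\ref{Gbi}). Local coordinates on $\cal Z$ along the contour are $(\Up,\breve\Up,\zeta)$ or, in the superconformal case, the ratios of the weight-one variables. Expressed in these coordinates and continued along the contours, $\cV$ has the required form. This proves (C).

\section{Conclusion}

We have extended the classification of $\cN\geq3$ supersymmetric and superconformal sigma-models from two to three derivatives, and constructed off-shell actions for $\cN=3,4$. At this order the cases $\cN=3,4,5,6$ are all distinct. Moreover, flatness of the target space for $\cN=5,6$ no longer excludes interactions.

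Two questions remain open. The $\cN=5,6$ couplings have been established to first order in $\ell$, and we have not decided whether they can be completed at order $\ell^2$. The off-shell $\cN=3,4$ actions are exact in $\ell$, but they start from a polar Lagrangian (\ref{polar}) and are local on the target space. A global formulation would also have to incorporate the quantisation of the periods of $\ell G$.

\appendix

\section{Three quadrics}

Let $\cal I$ be the ideal generated by $a^2$, $a\cdot b$ and $b^2$, where $a,b\in\bC^n$. For $n=\cN$ it defines the nilpotence variety of the supersymmetry algebra \cite{ESW}. For $\pi_r=(a_r,b_r)$ it expresses momentum conservation for $n$ particles. We recall its standard properties.

Where $a$ and $b$ are linearly independent, the three quadrics have independent differentials. There the zero set is smooth, of dimension $2n-3$. The part of the zero set on which $a$ and $b$ are dependent has dimension $n$. For $n\geq3$ the codimension is therefore three, and the quadrics form a regular sequence. Their Koszul complex, whose differential is $t_0$, is exact in positive degree.

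For $n\geq4$ we have $n<2n-3$, so the independent pairs are dense in the zero set. A generically reduced complete intersection is reduced. Hence a polynomial belongs to $\cal I$ if it vanishes whenever $a,b$ span a null plane.

For $n=4$ there are two irreducible components, given by the two families of null planes. They are exchanged by $\pi_1\to-\pi_1$. Thus the configurations with all brackets nonzero are dense in both.

\section{Local potentials for invariant four-forms}

Let $\cal X$ be a hyperk\"ahler manifold or the local quaternion K\"ahler base of a cone. In both cases $P$ maps functions on $\cal X$ to closed invariant four-forms on $\cal X$, by (\ref{PF}), (\ref{cond3}) and (\ref{Pbasic}). Its principal symbol is $k\wedge J_1k\wedge J_2k\wedge J_3k$. We prove that \emph{every smooth closed invariant four-form on $\cal X$ is locally of the form $PF$.} Gerasimov and Kotov \cite{GK} obtained the corresponding global statement for exact forms on compact hyperk\"ahler manifolds by Hodge theory. Related fourth-order quaternionic operators appear in \cite{GS}.

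First consider polynomial forms on flat space, with $T^*=\bC^2\otimes E$. The invariant four-forms at a point make up the irreducible ${\sf GL}(E)$-module ${\mathbb S}_{(2,2)}E$. The components of the symbol of $P$ form a basis for the span of products of two $2\times2$ minors of the matrix $k$. They thus generate the square of the ideal of maximal minors of a generic matrix. All powers of that ideal have linear free resolutions \cite[Theorem 5.4]{ABW}, so the relations among these components are generated by linear ones.

By duality, a polynomial invariant form lies in the image of $P$ if and only if it obeys all first-order constant-coefficient equations satisfied by that image. These equations are determined by the invariant forms with linear coefficients, which decompose as
\be
\big(\bC^2\otimes{\mathbb S}_{(3,2)}E\big)\oplus\big(\bC^2\otimes{\mathbb S}_{(2,2,1)}E\big)~.
\ee
Scalar polynomials contain only diagrams with at most two rows, so the image of $P$ is the first summand. The second is absent in real dimension four. In higher dimension the form $x^5\,\rd x^1\rd x^2\rd x^3\rd x^4$, with $x^1,\dots,x^4$ a quaternionic coordinate, is invariant and not closed. Hence the closed forms are also exactly the first summand. The first-order equations are therefore $\rd G=0$, which proves the flat polynomial case.

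Now let $\cal X$ be curved. It is Einstein, and hence real-analytic. Suppose first that $G$ is analytic. If $G-PF$ vanishes to some order at a point, its leading homogeneous part is a closed invariant polynomial form on the tangent space. By the flat case it can be removed by a polynomial correction of $F$. Thus every finite-order solution of $PF=G$ extends to the next order. The prolonged symbols have constant rank, since at each point they are those of flat space. The equation is therefore formally integrable. An analytic, formally integrable equation has local analytic solutions \cite{Goldschmidt}.

Finally, let $G$ be smooth. The operator $P^*P$ is elliptic, so we can solve $P^*PF=P^*G$ locally. The invariant form $G'=G-PF$ obeys $\rd G'=0$ and $P^*G'=0$. This system has injective symbol. Indeed, $k\wedge G'=0$ implies $J_Ak\wedge G'=0$ by invariance, so for real $k\neq0$ the form $G'$ is a multiple of the symbol of $P$, and the second equation sets it to zero. By elliptic regularity $G'$ is analytic, and the previous paragraph applies to it.

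\end{document}
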